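# Analytical Solution of the Nonlinear Relativistic Boltzmann Equation for Massive Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact non-equilibrium solutions of the full nonlinear Boltzmann equation for a relativistic gas of arbitrary particle mass in a Friedmann–Lemaître–Robertson–Walker (FLRW) spacetime. They have the Bobylev–Krook–Wu (BKW) form, with coefficients given by Bessel functions, and the angular distribution of the scattering is arbitrary. We prove that there are no other massive solutions of this form. The viscosity cross section must be inversely proportional to the center-of-momentum velocity, and the scale factor must follow an explicit law that excludes a static background. One branch is positive for all times and joins a non-relativistic Maxwellian in the infinite past to a relativistic equilibrium in the infinite future. The classical and massless BKW solutions are recovered as limits. For the massless gas we also reduce the evolution of arbitrary isotropic data to Bobylev's equation and show in what sense the BKW solution is an attractor.

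## 1 Introduction

The relativistic Boltzmann equation [1] underlies much of what is known about dilute matter out of equilibrium, from heavy-ion collisions to the early universe. Very few of its solutions can be written down with the nonlinear collision term intact. The non-relativistic prototype is the BKW solution for Maxwell molecules, found by Krupp [2], Bobylev [3], and Krook and Wu [4]. It is a Maxwellian multiplied by a linear function of the energy.

Bazow, Denicol, Heinz, Martinez and Noronha [5, 6] found its relativistic counterpart, for massless particles with a constant isotropic cross section in FLRW spacetime. Hu [7] allowed an arbitrary dependence on the scattering angle, deriving the solution from the lowest moment equations and checking it against the first 5000. Wang, Zhao, Xu and Hu [8] rederived the isotropic-scattering case by evaluating the collision integral and matching powers of the energy, a strategy that we also follow. Wei, Wang, Hu and Chen [9] recently treated mixtures.

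All of these relativistic solutions are massless. The extension to nonzero mass was proposed in [5], but massive gases have since been treated numerically [10], and the available exact results rely on the relaxation time approximation [11]. Ref. [7], which works in a static background, argues from the form of the Møller velocity that a massive BKW solution does not exist.

We show that it does exist when the background is allowed to expand or contract. For one energy dependence of the cross section, the collision term of a BKW distribution is an exponential times a cubic polynomial in the energy. The constant term of this cubic is proportional to $m^2$. No time derivative can balance it, but the redshift term can. The resulting equations reduce to Bessel's equation. To our knowledge this gives the first exact non-equilibrium solution of the full relativistic Boltzmann equation with nonzero mass. We also prove the converse for a general class of cross sections, which turns the static non-existence claim of [7] into a theorem.

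Sec. 2 reduces the collision term for arbitrary mass and cross section. Sec. 3 derives the solution and proves that there are no others of its type. Sec. 4 treats positivity and the long-time behavior. Sec. 5 covers the non-relativistic and massless limits, including the attractor question raised in [7]. Sec. 6 concludes.

We set $k_B=c=\hbar=1$, use the signature $(+,-,-,-)$, and write $dP=d^3p/[(2\pi)^3E]$ with $E=\sqrt{p^2+m^2}$ in the comoving orthonormal frame. Standard properties of the Bessel functions $I_\nu,K_\nu,J_\nu$ are taken from [12].

## 2 Boltzmann equation and trial solution

Consider an FLRW spacetime of any spatial curvature, with scale factor $a(t)$ and $H=\dot a/a$. A homogeneous and isotropic classical gas obeys [1, 13]

$$
E\,\partial_t f-H(E^2-m^2)\,\partial_E f=C[f], \tag{2.1}
$$

$$
C[f]=\frac14\int dP'\,s\,v\int d\Omega\;\sigma(s,\Theta)\,(f_1f_2-ff'). \tag{2.2}
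$$

Here $s$ is the squared invariant mass of the pair, $q=\sqrt{s-4m^2}$, and $v=q/\sqrt s$ is the speed of either particle in the center-of-momentum (CM) frame. Eq. (2.2) follows from the transition rate $(2\pi)^6s\sigma\,\delta^4(p+p'-p_1-p_2)$ with symmetry factor $1/2$, so the normalization is that of [7]. If the total cross section diverges, the azimuthal integral is done first.

The cross section will enter only through

$$
w(s)\equiv\frac v2\int d\Omega\;\sigma(s,\Theta)\sin^2\Theta , \tag{2.3}
$$

which is $v$ times the viscosity cross section. We assume that $w\ge0$ is continuous for $s>4m^2$, is not identically zero, and satisfies

$$
\int_{4m^2}^\infty ds\;w(s)\,q^2\,(1+s)^{-N}<\infty\quad\text{for some }N. \tag{2.4}
$$

By a *BKW-type solution* we mean a non-negative solution of the form

$$
f(t,E)=e^{-E/\alpha(t)}\big(A(t)+B(t)E\big),\qquad \alpha>0,\quad B\neq0, \tag{2.5}
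$$

on a time interval, with $\alpha,A,B,a$ continuously differentiable. Non-negativity forces $B>0$.

For this trial function, energy conservation gives

$$
f_1f_2-ff'=\tfrac14B^2e^{-(E+E')/\alpha}\big[(E-E')^2-(E_1-E_2)^2\big]. \tag{2.6}
$$

In the CM frame, let $\mathbf r$ and $\mathbf r'$ be the unit vectors along $\mathbf p$ and $\mathbf p_1$, and let $\mathbf U$ be the spatial part of the comoving four-velocity. Then

$$
E-E'=-q\,\mathbf U\!\cdot\!\mathbf r,\qquad E_1-E_2=-q\,\mathbf U\!\cdot\!\mathbf r',\qquad U^2=\frac{(E+E')^2}{s}-1 .
$$

The azimuthal average of $(\mathbf U\!\cdot\!\mathbf r)^2-(\mathbf U\!\cdot\!\mathbf r')^2$ is $\frac12\sin^2\Theta\,[3(\mathbf U\!\cdot\!\mathbf r)^2-U^2]$. Hence

$$
C[f]=\frac{B^2}{16}\int dP'\,e^{-(E+E')/\alpha}\,w(s)\,M, \tag{2.7}
$$

$$
M=sq^2\big[3(\mathbf U\!\cdot\!\mathbf r)^2-U^2\big]=3s(E-E')^2-(s-4m^2)\big[(E+E')^2-s\big]. \tag{2.8}
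$$

We denote the average over the direction of $\mathbf p'$ by $\langle\cdot\rangle$. It is the uniform average over $s\in[s_-,s_+]$, where

$$
s_\pm=2(m^2+EE'\pm pp'). \tag{2.9}
$$

Since $|M|\le2q^2(E+E')^2$, condition (2.4) makes $pp'\langle wM\rangle$ continuous and polynomially bounded in $E$ and $E'$. All moments of (2.7) therefore converge absolutely.

At fixed total four-momentum, the measure $dP\,dP'$ is uniform in $\mathbf r$, and $E=\frac12(E+E')-\frac12q\,\mathbf U\!\cdot\!\mathbf r$. The averages of $3(\mathbf U\!\cdot\!\mathbf r)^2-U^2$ against $1$, $\mathbf U\!\cdot\!\mathbf r$ and $(\mathbf U\!\cdot\!\mathbf r)^2$ are $0$, $0$ and $4U^4/15$. Thus

$$
\int dP\,C[f]=\int dP\,E\,C[f]=0,\qquad \int dP\,E^2\,C[f]>0. \tag{2.10}
$$

The inequality shows that a BKW-type solution is never in equilibrium. The equalities give the conservation laws

$$
\dot n+3Hn=0,\qquad \dot e+3H(e+\mathcal P)=0 \tag{2.11}
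$$

for the particle density $n$, energy density $e$ and pressure $\mathcal P$.

## 3 Exact analytical solution

### 3.1 The two sides of the equation

Introduce $x=E/\alpha$, $z=m/\alpha$ and $\lambda=-\dot\alpha/\alpha$, and rewrite (2.5) as

$$
f=b(t)\,e^{-x}\big(x+1-\zeta(t)\big),\qquad b=\alpha B>0 .
$$

The left-hand side of (2.1) becomes

$$
\text{LHS}=\alpha b\,e^{-x}\Big\{x\Big[\frac{\dot b}{b}(x+1-\zeta)-\dot\zeta\Big]+\big[(\lambda-H)x^2+Hz^2\big](\zeta-x)\Big\}. \tag{3.1}
$$

For the right-hand side we take

$$
w(s)=w=\text{const}>0, \tag{3.2}
$$

a condition that Sec. 3.3 shows to be necessary. It holds for

$$
\sigma(s,\Theta)=\frac{\kappa\,\chi(\cos\Theta)}{\sqrt{1-4m^2/s}} \tag{3.3}
$$

with any angular distribution $\chi$. Near threshold, (3.3) describes Maxwell molecules, and at $m=0$ it is the model of [7]. It differs from Israel's relativistic Maxwell molecules [14], for which $\sigma\propto1/(qs)$.

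From (2.9), $\langle s\rangle=2(m^2+EE')$ and $\langle s^2\rangle=\langle s\rangle^2+\frac43p^2p'^2$. Inserting these in (2.8) gives

$$
\langle M\rangle=\frac43\Big[(3EE'+5m^2)(E^2+E'^2)-8E^2E'^2-6m^2EE'-2m^4\Big]. \tag{3.4}
$$

The remaining integrals are the thermal moments $N_j=\int dP\,E^je^{-E/\alpha}$. With

$$
N_1=\frac{m^2\alpha K_2(z)}{2\pi^2},\qquad h(z)\equiv\frac{zK_3(z)}{K_2(z)},
$$

they are

$$
m^2N_0=\alpha(h-4)N_1,\qquad N_2=\alpha(h-1)N_1,\qquad N_3=\alpha^2(z^2+3h)N_1 . \tag{3.5}
$$

These formulas also hold at $m=0$, where $N_1=\alpha^3/\pi^2$ and $h=4$. Substitution into (2.7) yields

$$
C[f]=\alpha b\,\Gamma\,e^{-x}\Big[x^3-(h+4)x^2+(3h-z^2)x+(h+1)z^2\Big],\qquad \Gamma\equiv\frac{w\,bN_1}{4}>0 . \tag{3.6}
$$

For $m=0$ and isotropic scattering, this agrees with Eq. (21) of [8].

### 3.2 Solution of the coefficient equations

Both (3.1) and (3.6) are $e^{-x}$ times a cubic. Comparing the coefficients of $x^3,x^2,x,1$ in turn, we find that the Boltzmann equation is equivalent to

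$$
H-\lambda=\Gamma, \tag{3.7a}
$$

$$
\dot b/b=\Gamma(\zeta-h-4), \tag{3.7b}
$$

$$
\dot\zeta=\Gamma(h+1-\zeta)(\zeta-4)-\lambda z^2, \tag{3.7c}
$$

$$
z^2\big[H\zeta-\Gamma(h+1)\big]=0. \tag{3.7d}
$$

The density is $n=bN_1(h-\zeta)$. We define

$$
\delta\equiv\frac1{h-\zeta}>0,\qquad\text{so that}\qquad b=\frac{n\delta}{N_1},\quad \Gamma=\frac{wn\delta}{4}. \tag{3.8}
$$

From $\partial N_j/\partial(1/\alpha)=-N_{j+1}$ and (3.5) we also have

$$
\dot N_1=-\lambda(h-1)N_1,\qquad z\,\frac{dh}{dz}=h^2-4h-z^2 . \tag{3.9}
$$

Now let $m>0$. Eq. (3.7d) requires $H\ne0$ and $\zeta\neq0$. Combined with (3.7a), it gives

$$
\lambda\zeta=\Gamma(h+1-\zeta)>0 . \tag{3.10}
$$

Hence $\lambda=\dot z/z$ never vanishes, and $z$ can replace $t$ as the independent variable. Eq. (3.7c) becomes

$$
z\,\frac{d\zeta}{dz}=\zeta^2-4\zeta-z^2 .
$$

This is the Riccati equation that $h$ satisfies in (3.9). The reciprocal of the difference of the two solutions therefore obeys a linear equation,

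$$
z\,\frac{d\delta}{dz}=1-2(h-2)\,\delta . \tag{3.11}
$$

Since $zK_2'/K_2=2-h$, Eq. (3.11) reads $(\delta/K_2^2)'=1/(zK_2^2)=(I_2/K_2)'$. With an integration constant $c$, and using $z(I_2K_3+I_3K_2)=1$, we obtain

$$
\delta=K_2\,(I_2-cK_2),\qquad D\equiv1-h\delta=zK_2\,(I_3+cK_3),\qquad \zeta=-\frac D\delta . \tag{3.12}
$$

It remains to impose (3.7b). By (3.9) and the Riccati equation, $\dot n/n=\dot b/b+(\zeta-3)\lambda$. In view of (3.10) and (3.7a), Eq. (3.7b) is then equivalent to $\dot n=-3Hn$.

Collecting these results, we arrive at

$$
\boxed{\;f(t,E)=\frac{2\pi^2n_0}{m^3a^3}\;z\,e^{-zE/m}\left[z\big(I_3(z)+cK_3(z)\big)+\big(I_2(z)-cK_2(z)\big)\Big(1+\frac{zE}{m}\Big)\right]\;} \tag{3.13}
$$

where $n=n_0/a^3$, and the scale factor and the time follow from two quadratures,

$$
\boxed{\;\frac{d\ln a}{d\ln z}=\frac{(h+1)\,\delta}{1+\delta},\qquad \frac{dt}{d\ln z}=-\frac{4a^3D}{wn_0\,\delta(1+\delta)}\;} \tag{3.14}
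$$

Eqs. (3.12)–(3.14) are our main result. Every step is reversible, so they solve (2.1) at every energy, on any interval of $z$ where $\delta>0$ and $D\neq0$. The expansion rate, pressure and energy density are

$$
H=-\frac{wn(h+1)\delta^2}{4D},\qquad \mathcal P=n\alpha(1+\delta),\qquad e=n\alpha\big[h-1+\delta\,(z^2+5h-h^2-1)\big]. \tag{3.15}
$$

### 3.3 Necessity of the condition on the cross section

We now drop (3.2) and suppose only that a BKW-type solution exists for some $m>0$ and some $a(t)$. By (2.7) and (3.1), the function

$$
G_\alpha(E)=\int_m^\infty dE'\,p'\,e^{-E'/\alpha}\,\langle wM\rangle \tag{3.16}
$$

is a polynomial of degree at most three in $E$, for every value of $\alpha$ that the solution takes. We show in three steps that $w$ is constant.

*Step 1: $\alpha$ is not constant.* Suppose it were. Then $C[f]=\alpha b^2e^{-x}\sum_{j=0}^3g_jx^j$ with time-independent $g_j$. The coefficients of $x^3$ and $1$ in (3.1) give $H=bg_3$ and $Hz^2\zeta=bg_0$.

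If $g_3\neq0$, then $H\ne0$ and $\zeta$ is constant, so $e/n$ is constant. This contradicts $d(e/n)/dt=-3H\mathcal P/n$, which follows from (2.11).

If $g_3=0$, then $H=0$, so $n$ and $e$ are constant. At fixed $\alpha$ they determine $A$ and $B$, because $N_1N_3>N_2^2$. Thus $f$ is stationary and $C[f]=0$, which contradicts (2.10).

*Step 2: $w$ is rational.* By Step 1, $\alpha$ covers an interval. Take the fourth divided difference of (3.16) at any five energies $E>m$. It is a Laplace transform that vanishes on an interval of $1/\alpha$, so its integrand vanishes. Hence $\langle wM\rangle$ is a polynomial of degree at most three in $E$ for each $E'>m$.

Let $E'\to m$ at fixed $E>m$. The interval (2.9) shrinks to the point $s=2m(E+m)$, and $M\to sq^4/(2m^2)$. Pointwise limits preserve the bound on the degree, so $sq^4w(s)$ is a polynomial of degree at most three in $s$. Therefore

$$
w=w_0+\frac{w_1}{s}+\frac{w_2}{q^2}+\frac{w_3}{q^4},
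$$

and condition (2.4) forces $w_3=0$.

*Step 3: the poles are absent.* As a polynomial in $s$, $M$ takes the value $4m^2(E+E')^2$ at $s=0$ and $12m^2(E-E')^2$ at $s=4m^2$. Up to a polynomial in $E$ and $E'$, the function $\langle wM\rangle$ thus equals $4m^2(w_1L_1+3w_2L_2)$, where

$$
L_1=\frac{(E+E')^2}{4pp'}\ln\frac{s_+}{s_-},\qquad L_2=\frac{(E-E')^2}{4pp'}\ln\frac{s_+-4m^2}{s_--4m^2}.
$$

Because $(s_+-4m^2)(s_--4m^2)=4m^2(E-E')^2$, the function $L_2$ has a singularity of the form $(E-E')^2\ln|E-E'|$ at $E=E'$, where $L_1$ is analytic. So $w_2=0$.

If $w_1\neq0$, then $L_1$ is a polynomial in $E$ for each $E'$. We have

$$
\lim_{E\to\infty}\frac{L_1}{E}=\frac{\operatorname{arccosh}(E'/m)}{2p'} . \tag{3.17}
$$

Thus $L_1$ is affine in $E$, and by symmetry it is affine in $E'$. The limit (3.17) must then be affine in $E'$. This is impossible, since it is positive and tends to zero as $E'\to\infty$. Hence $w_1=0$.

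Together with Sec. 3.2, and with the non-negative branches exhibited in Sec. 4, this proves the following.

**Theorem.** *Let $m>0$ and let the cross section satisfy the assumptions of Sec. 2. A BKW-type solution exists in some FLRW spacetime if and only if $w(s)$ is constant. In that case the BKW-type solutions and their scale factors are exactly those given by (3.12)–(3.14), on the intervals of $z$ where $\delta>0$, $D\ne0$ and $f\ge0$. All of them have $H\neq0$, so no such cross section admits a BKW-type solution in a static background.*

## 4 Physical solutions and fixed point

Eq. (3.13) can be written as $f=(n/N_1)\,e^{-x}[D+\delta(1+x)]$ with $x\ge z$. The physical range is therefore

$$
\delta>0,\qquad D+\delta\,(1+z)\ge0 . \tag{4.1}
$$

The second condition is equivalent to $\zeta\le z+1$. By (3.14) and (3.15), both $H$ and $\dot z$ have the sign of $-D$. The ratios $I_\nu/K_\nu$ increase strictly from $0$ to $\infty$, so the sign of $c$ determines which branches occur.

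**The eternal solution ($c>0$).** Define $z_\infty$ by $I_2(z_\infty)/K_2(z_\infty)=c$. Then $\delta>0$ exactly for $z>z_\infty$, and $D>0$ everywhere. Hence $f$ is strictly positive on the whole range $z_\infty<z<\infty$. The background contracts and $z$ decreases.

At $z_\infty$ we have $\delta=0$, $D=1$ and, by (3.11), $d\delta/d\ln z=1$. The first quadrature in (3.14) converges there, and the second diverges logarithmically. Thus, as $t\to+\infty$,

$$
a\to a_\infty>0,\qquad \delta\sim\text{const}\times e^{-wn_\infty t/4},\qquad H=O(\delta^2), \tag{4.2}
$$

with $n_\infty=n_0/a_\infty^3$. The solution approaches a fixed point, the Maxwell–Jüttner equilibrium at temperature $m/z_\infty$. Any final temperature can be obtained by a choice of $c$.

For $z\to\infty$, we have $\delta=1/(2z)+O(z^{-3})$, $h=z+\frac52+O(1/z)$ and $D=\frac12+O(1/z)$. Eq. (3.14) then gives, to leading order,

$$
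a\propto z^{1/2},\qquad -t\propto z^{5/2},\qquad a\propto|t|^{1/5}. \tag{4.3}
$$

At fixed $(E-m)/\alpha$, the factor $D+\delta(1+x)=1+\delta(x+1-h)$ tends to one. The solution therefore exists and is positive for all real $t$. It starts as an adiabatically compressed non-relativistic Maxwellian, is out of equilibrium at every finite time, and ends in relativistic equilibrium. The classical and massless BKW solutions in a static background, by contrast, become negative when continued far enough into the past.

**The expanding solution ($c<0$).** Here $\delta>0$ for all $z$, and $D$ changes sign at the point $z_*$ where $I_3/K_3=-c$. For $z<z_*$ we have $D<0$, so the background expands and $z$ grows.

On this branch $\zeta\to4$ as $z\to0$, and $\zeta(z_*)=0$. Wherever $\zeta=z+1$, the Riccati equation gives $z\,d(\zeta-z)/dz=-3(z+1)<0$. There is thus exactly one such point $z_0$, and (4.1) holds precisely for

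$$
z_0\le z<z_* . \tag{4.4}
$$

At $z_0$ the distribution is proportional to $(E-m)e^{-E/\alpha}$, the massive analogue of the initial state in [5]. Every $z_0>0$ occurs for some $c<0$. By (3.14), $z_*$ is reached in finite time. There $a$ and $f$ remain finite while $H$ diverges.

**The remaining branches.** For $c<0$ and $z>z_*$, and for $c=0$, we have $\delta>0$ and $D>0$. These solutions are positive and contracting, with the past behavior (4.3). The first reaches $z_*$ in finite time. For $c=0$, we have $\delta\to\frac14$ and $D\sim z^2/24$ as $z\to0$, so $a\propto z$ reaches zero in finite time.

We add two remarks on the background.

First, $w$ enters (3.7) only through $\Gamma$, so Sec. 3.2 also holds when the strength $\kappa$ depends on time. One may then prescribe any $a(t)$ with $H>0$, find $z(t)$ on the branch (4.4) from the first equation in (3.14), and set

$$
w(t)=-\frac{4DH}{n(h+1)\delta^2}>0 .
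$$

This coupling falls continuously to zero if $z_*$ is reached, and the solution can be continued from there by free streaming. In particular one may choose the Milne universe. It is the interior of a light cone in Minkowski space, with $t=\sqrt{x^\mu x_\mu}$ and $E=p_\mu x^\mu/t$. Eq. (3.13) then describes a spatially inhomogeneous massive gas that expands and freezes out in flat spacetime.

Second, the eternal solution with fixed $\kappa$ can be made to satisfy Einstein's equations by the scalar-field construction of Ellis and Madsen [15]. For spatial curvature $k_0$, put

$$
\dot\phi^2=\frac{k_0/a^2-\dot H}{4\pi G}-e-\mathcal P,\qquad V=\frac{3(H^2+k_0/a^2)}{8\pi G}-e-\frac{\dot\phi^2}{2}.
$$

As $t\to-\infty$, Eqs. (3.11) and (3.15) give $\dot H=O(t^{-2})$ and $e+\mathcal P=O(a^{-3})$. Together with (4.2) and (4.3), this shows that $a^2\dot H$ and $a^2(e+\mathcal P)$ are bounded on the whole time axis. For large enough $k_0$ we therefore have $\dot\phi^2>0$ everywhere, so $\phi(t)$ is invertible and defines a potential $V(\phi)$. Both Friedmann equations hold by construction, and the equation of motion of $\phi$ follows from them and (2.11).

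## 5 Relation with non-relativistic and massless transport

### 5.1 The two limits

Let $z\to\infty$ at fixed $\delta$ on the expanding branch, and write $\varepsilon=E-m$. Then $\lambda\to0$, and the solution reduces to

$$
f\propto e^{-\varepsilon/\alpha}\Big[1+\delta\Big(\frac\varepsilon\alpha-\frac32\Big)\Big],\qquad \dot\delta=-\frac{wn}{2}\,\delta(1+\delta),\qquad H=\frac{wn\delta}{4}. \tag{5.1}
$$

The kinetic temperature $\alpha(1+\delta)$ scales as $a^{-2}$, and (4.1) becomes $\delta\le\frac23$. This is the classical BKW solution, with its usual parameter $1/(1+\delta)\ge\frac35$, carried to an expanding gas by Nikol'skii's transformation [16].

For $m=0$, Eq. (3.7d) is empty and $a(t)$ is arbitrary. Eqs. (3.7a)–(3.7c) give $\dot\delta=-\Gamma(1+\delta)$, $n\propto a^{-3}$ and $T\equiv e/3n=\alpha(1+\delta)\propto a^{-1}$. Hence

$$
f=\frac{\pi^2n}{\alpha^3}\,e^{-x}\big[1+\delta(x-3)\big],\qquad 1-\frac\alpha T\propto\exp\Big(-\frac w4\int n\,dt\Big),\qquad \delta\le\frac13 . \tag{5.2}
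$$

In the notation of [7], $w=\frac{2\kappa}{15}[5-2\pi\sigma(0,2)]$. For constant $a$, Eq. (5.2) is the solution found there, now established at every energy and hence for all moments. The restriction $\sigma(0,2)<5/2\pi$ of [7] amounts to $w>0$, which holds for every nonzero integrable $\chi\ge0$.

In both limits the expansion can be removed by rescaling the momenta. At finite $m/\alpha$ this symmetry is absent, and (3.7d) selects the scale factor.

### 5.2 Arbitrary isotropic data and the attractor property at $m=0$

Let $m=0$, $a=1$ and $\sigma=\kappa\chi$ with $\frac12\int d\Omega\,\chi=1$. We write $\langle\cdot\rangle_\chi$ for the average with this weight, and set $\tau=\kappa nt$, $\mu=\cos^2(\Theta/2)$ and $\bar\mu=1-\mu$. For any isotropic solution $f\ge0$, the energy distribution $d\rho=E^2f\,dE/(2\pi^2n)$ satisfies

$$
\frac{d}{d\tau}\int d\rho\;\psi(E)=\iint d\rho\,d\rho'\;\Big\langle\,\overline{(1-\cos\theta)\,[\psi(E_1)-\psi(E)]}\,\Big\rangle_\chi . \tag{5.3}
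$$

Here $\theta$ is the angle between $\mathbf p$ and $\mathbf p'$. The long bar averages over their directions and over the CM azimuth $\varphi$.

Take a null vector $\ell=\frac12(1,\boldsymbol\omega)$, and put $X=\ell\cdot p$ and $Y=\ell\cdot p'$. Evaluating $\ell\cdot p_1$ in the CM frame with the spherical law of cosines gives

$$
\ell\cdot p_1=\big|\sqrt{\mu X}-e^{i\varphi}\sqrt{\bar\mu Y}\big|^2 .
$$

The $\varphi$-average of $(\ell\cdot p_1)^k$ is therefore $\sum_{j+l=k}\binom kj^2(\mu X)^j(\bar\mu Y)^l$. The ratio $X/E$ is uniform on $[0,1]$ and $\boldsymbol\omega\cdot\hat{\mathbf p}=1-2X/E$, and likewise for $Y$. It follows that

$$
\overline{(1-\cos\theta)X^jY^l}=\frac{E^jE'^l}{(j+1)(l+1)}\Big[1-\frac{jl}{(j+2)(l+2)}\Big]=\frac{2(j+l+2)\,j!\,l!}{(j+2)!\,(l+2)!}\,E^jE'^l .
$$

The result is independent of $\boldsymbol\omega$, and averaging over $\boldsymbol\omega$ replaces $(\ell\cdot p_1)^k$ by $E_1^k/(k+1)$. With $\psi_k(E)=2E^k/[k!\,(k+2)!]$ we obtain

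$$
\overline{(1-\cos\theta)\,\psi_k(E_1)}=\sum_{j+l=k}\psi_j(\mu E)\,\psi_l(\bar\mu E'). \tag{5.4}
$$

Now define

$$
\mathcal J(y)=\sum_{k\ge0}\psi_k(-y)=\frac{2J_2(2\sqrt y)}{y},\qquad \Phi(\tau,y)=\int d\rho\;\mathcal J(yE).
$$

For $y\geq0$ we have $|\mathcal J|\le1$, and all derivatives of $\mathcal J$ are bounded. The function $\Phi$ is a Hankel transform, so it determines $f$. We multiply (5.4) by $(-y)^k$ and sum over $k$, which is allowed because $E_1\le E+E'$. Eq. (5.3) becomes

$$
\partial_\tau\Phi(y)=\big\langle\Phi(\mu y)\,\Phi(\bar\mu y)\big\rangle_\chi-\Phi(y). \tag{5.5}
$$

This is Bobylev's equation [3, 17] for isotropic Maxwell molecules with the same angular law. For constant $\chi$, its moment form was found in [5]. Eq. (5.5) extends the correspondence to every $\chi$ and every isotropic state.

The known contraction argument for Maxwell molecules [17, 18] now applies, and we repeat it briefly. For two solutions, $\Delta=e^\tau|\Phi-\tilde\Phi|$ obeys

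$$
\Delta(\tau)\le\Delta(0)+\int_0^\tau\mathcal L\Delta\,d\tau',\qquad (\mathcal L\Delta)(y)=\langle\Delta(\mu y)+\Delta(\bar\mu y)\rangle_\chi .
$$

The operator $\mathcal L$ is positive and bounded in the supremum norm, so iteration gives $\Delta(\tau)\le e^{\tau\mathcal L}\Delta(0)$. Suppose that the initial data have finite $k$-th energy moments and equal lower moments. Then $\Delta(0)\le\text{const}\times y^k$, and therefore

$$
|\Phi-\tilde\Phi|\le\text{const}\times y^k\,e^{-\Lambda_k\tau},\qquad \Lambda_k=1-\langle\mu^k+\bar\mu^k\rangle_\chi . \tag{5.6}
$$

In particular, $\Lambda_2=\frac12\langle\sin^2\Theta\rangle_\chi$ and $\Lambda_3=\frac32\Lambda_2$.

Consider any solution whose third energy moment is finite and locally bounded in time, and let $Q=12T^2-\int d\rho\,E^2$. By (5.4) with $k=2$, $Q\propto e^{-\Lambda_2\tau}$. The BKW solution (5.2) has $Q=12(T-\alpha)^2$, which covers the range $0<Q\le\frac34T^2$. If $Q(0)>0$, then after a finite time the solution shares $n$, $e$ and $Q$ with a non-negative BKW solution. From that time on, (5.6) gives

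$$
|\Phi-\Phi_{\rm BKW}|\le\text{const}\times y^3\,e^{-\frac32\Lambda_2\tau}. \tag{5.7}
$$

Meanwhile $\Phi_{\rm BKW}=e^{-\alpha y}[1-(T-\alpha)y]$ approaches its equilibrium value $e^{-Ty}$ only as $e^{-\Lambda_2\tau}$. Every such state thus approaches a BKW solution faster than it approaches equilibrium. No BKW solution matches a state with $Q<0$. This answers the attractor question of [7] for isotropic perturbations, in the weak sense (5.7), which does not control the far high-energy tail.

## 6 Summary and outlook

We have obtained exact non-equilibrium solutions, Eqs. (3.12)–(3.14), of the nonlinear relativistic Boltzmann equation for any particle mass and any angular distribution of the scattering. They connect the classical BKW solution with the massless solutions of [5–7], and they include a positive solution defined for all times. The classification is complete within the BKW form: the energy dependence (3.2) and the scale factor (3.14) are both forced. For the massless gas, we reduced the general isotropic problem to Bobylev's equation and deduced the attractor property (5.7).

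The massive solutions offer a test of transport codes in the regime $m\sim T$, which the massless benchmark used in [10] does not probe. Since (3.15) gives the exact pressure and energy density, they can also be used to test theories of bulk viscosity against the full collision term. Several questions remain open: the stability of the massive solutions, mixtures of unequal masses, and exact solutions that are anisotropic in momentum.
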